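\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\bt}{\bar\theta}
\newcommand{\erem}{\hfill$\triangle$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short proof of the quasi-limiting theorem\\ for reducible Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Champagnat and Villemonais determined the leading term, for large time, of the
semigroup of an absorbed Markov chain on a general reducible state space,
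including the polynomial correction to its exponential decay.

We give a short and self-contained proof of their theorem, under the same
assumptions. It rests on one identity for the generating function of the
semigroup. It also gives a closed formula for the limit, and a speed of
convergence that requires no assumption on the speed within the classes.

One clause of the original statement, on the support of the limiting
coefficients, is false. We prove the necessary and sufficient condition that
replaces it, and we end with a counterexample on four states.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a Markov chain $(X_n,n\in\ZZ_+)$ with values in $D\cup\{\partial\}$.
Here $D$ is an arbitrary measurable space and $\partial\notin D$ is an absorbing
point, reached at time $\tau_\partial$. The evolution before absorption is
described by the semigroup
\[
S_nf(x)=\EE_x\left(f(X_n)\one_{n<\tau_\partial}\right),\qquad n\in\ZZ_+.
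\]
The leading term of $S_n$ for large $n$ gives the limits of the conditional laws
$\PP_x(X_n\in\cdot\mid n<\tau_\partial)$. These limits are quasi-stationary
distributions, that is, fixed points of the evolution conditioned on survival.

The aim of this note is to give a short proof of the main result of Champagnat
and Villemonais~\cite[Theorem~4.1]{CV}, which identifies this leading term for a
reducible chain. The state space is made of finitely many classes
$E_1,\ldots,E_k$, in which the chain survives with the same exponential rate
$\bt$, and of a remainder $E_\emptyset$, which it leaves faster. The conclusion
is that
\begin{equation}
\label{eq:intro}
\bt^{-n}n^{-j(x)}S_nf(x)\xrightarrow[n\to+\infty]{}\sum_i\eta_{S,i}(x)\,\nu_{S,i}(f)
\end{equation}
in a weighted uniform norm. If some class is accessible from $x$, then $j(x)+1$
is the largest number of classes that the chain can visit in succession.

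For finite state spaces, the question goes back to Mandl~\cite{Mandl}; see
also~\cite{DP,CR}. The role of the longest chains of classes is the subject of
Rothblum's index theorem~\cite{Rothblum} and of the work of Friedland and
Schneider~\cite{FS} on the entries of the powers of a non-negative matrix. The
index theorem has been extended to positive operators with a compact
power~\cite{JV,DLZ} and, as a statement on the order of a pole, to holomorphic
matrix functions~\cite{BT}. These results do not cover the setting of~\cite{CV},
for which the original proof is the only one we know. In particular, the later
result of~\cite{V} on iterates of quasi-compact kernels is itself deduced
from~\cite[Theorem~4.1]{CV}.

The proof in~\cite{CV} begins with a study of $j$ as a function of the initial
measure. It then treats a state space made of two successive sets in three
separate cases (source, sink and critical sink), each with its own operator
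estimate and its own probabilistic theorem. An induction over closed subsets
finally combines the three cases.

We use none of these intermediate results. Instead, we sort the
\emph{transitions} into three types, $\bt^{-1}S_1=P+Q+N$, according to whether
they start in $E_\emptyset$, stay in a class, or leave a class. Since $QP=0$,
\begin{equation}
\label{eq:factor}
I-z\,\bt^{-1}S_1=(I-zQ)(I-zP)-zN.
\end{equation}
The inverse of the product $(I-zQ)(I-zP)$ has a simple pole at $z=1$, and each
transition of type $N$ reduces the number of classes that can still be visited.
The order of the pole of $\sum_nz^n\bt^{-n}S_n$ and its leading coefficient are
then read off by algebra, and~\eqref{eq:intro} follows. The tools are classical.
First-passage decompositions of generating functions and partial fractions are
found in~\cite{Feller}, it is a standard fact that norm convergence of the powers
of an operator is geometric, and the link between pole order and chains of
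classes is that of~\cite{Rothblum,FS,BT}. Our contribution is to observe that,
through~\eqref{eq:factor}, they suffice for the general theorem.

We prove all the assertions of~\cite[Theorem~4.1]{CV} except one, which is false.
Formula~(4.6) there states that $\eta_{S,i}(x)>0$ whenever $E_i$ is accessible
from $x$. In fact, $E_i$ has to be the last term of a \emph{longest} sequence of
classes that can be visited from $x$, and we prove that this condition is
necessary and sufficient. All references to~\cite{CV} are to its revised arXiv
version of October 2025.

Section~\ref{sec:param} recalls the definitions needed to state the theorem, and
Section~\ref{sec:series} contains an elementary lemma on power series. The
theorem is stated and proved in Section~\ref{sec:main}. In
Section~\ref{sec:support}, we give the counterexample and show what
accessibility alone does imply.

\bigskip\noindent\textbf{Notation.} All sets and functions are measurable, and a
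function is taken to be $0$ wherever it has not been defined. For $W\geq1$,
$L^\infty(W)$ is the Banach space of functions $f$ with
$\|f\|_W:=\sup|f|/W<\infty$. Kernels act on functions to their right and on
measures to their left, $\|\cdot\|$ is the operator norm, and $\one_A$ also
denotes multiplication by the indicator of $A$. We set
$T_A=\inf\{n\geq0,\ X_n\in A\}$.

\section{Convergence parameters}
\label{sec:param}

Following~\cite{CV}, the exponential and polynomial convergence parameters are
\begin{align*}
\theta_{0,S}&=\sup_{x\in D}\,\inf\Big\{\theta>0,\ \liminf_{n\to+\infty}\theta^{-n}S_n\one_D(x)=0\Big\},\\
j_S(x)&=\inf\Big\{s\geq0,\ \liminf_{n\to+\infty}n^{-s}\theta_{0,S}^{-n}S_n\one_D(x)=0\Big\}.
\end{align*}
The precise form of~\eqref{eq:intro} is the following property.

\medskip\noindent\textbf{Condition (A).} The parameter $\theta_{0,S}$ lies in
$(0,1]$ and $j_S$ takes integer values. There are a function $W_S\geq1$, an at
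most countable set $I_S$, probability measures $\nu_{S,i}$ with
$\nu_{S,i}(W_S)<\infty$, non-zero non-negative functions
$\eta_{S,i}\in L^\infty(W_S)$ and a sequence $\alpha_{S,n}\to0$ such that
$\sum_{i\in I_S}\eta_{S,i}\,\nu_{S,i}(W_S)\in L^\infty(W_S)$ and
\begin{equation}
\label{eq:A}
\Big|\theta_{0,S}^{-n}n^{-j_S(x)}S_nf(x)-\sum_{i\in I_S}\eta_{S,i}(x)\nu_{S,i}(f)\Big|
\leq\alpha_{S,n}W_S(x)\|f\|_{W_S}
\end{equation}
for all $n\geq1$, $x\in D$ and $f\in L^\infty(W_S)$.

\section{Power series of linear operators}
\label{sec:series}

We work with formal power series in $z$ whose coefficients are bounded operators
on a Banach space. For such an operator $A$, we write
\[
\widehat A(z)=\sum_{n\geq0}z^nA^n=(I-zA)^{-1}.
\]
A series $U(z)=\sum_nz^nb_n$ is called \emph{regular} if $\|b_n\|=O(\rho^n)$ for
some $\rho<1$. Sums and products of regular series are regular, and the
evaluation $U\mapsto U(1)=\sum_nb_n$ respects both operations.

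\begin{lem}
\label{lem:series}
\begin{enumerate}[(i)]
\item If $\|Q^n-\Pi\|\to0$, then $\Pi Q=\Pi$, and $(1-z)\widehat Q(z)$ is regular
  with value $\Pi$ at $z=1$.
\item Let $\ell\in\ZZ_+$. If $U(z)=(1-z)^{\ell+1}\sum_nz^nA_n$ is regular, then
  $A_n=p(n)+O(\rho^n)$, where $\rho<1$ and $p$ is a polynomial of degree at most
  $\ell$ whose coefficient of $n^\ell$ is $U(1)/\ell!$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Taking limits gives $Q\Pi=\Pi Q=\Pi^2=\Pi$, so that $Q^n-\Pi=(Q-\Pi)^n$ for
$n\geq1$. One of these powers has norm less than $1$, hence they decay
geometrically. It remains to write
$(1-z)\widehat Q(z)=\Pi+(1-z)\sum_nz^n(Q^n-\Pi)$.

(ii) If $U=\sum_nz^nb_n$, then $U=U(1)+(1-z)\widetilde U$, where
$\widetilde U=-\sum_nz^n\sum_{m>n}b_m$ is again regular. Using this $\ell+1$
times, we see that $\sum_nz^nA_n$ is the sum of a regular series and of
$\sum_{m=0}^\ell c_m(1-z)^{-m-1}$, with $c_\ell=U(1)$. Take
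$p(n)=\sum_{m=0}^\ell\binom{n+m}{m}c_m$.
\end{proof}

\section{Chains with several communication classes}
\label{sec:main}

Let $D$ be the disjoint union of sets $E_\emptyset,E_1,\ldots,E_k$, with
$k\geq1$. We reserve the word \emph{class} for $E_1,\ldots,E_k$. For
$i\in\{\emptyset,1,\ldots,k\}$, let $Y^{(i)}$ be the chain $X$ sent to $\partial$
when it first leaves $E_i$. The following four assumptions are those
of~\cite[Section~4]{CV}.

\medskip\noindent\textbf{Assumption (B1).} There is $\bt\in(0,1]$ with the
following property. For each $i\in\{1,\ldots,k\}$, there are on $E_i$ a function
$W_i\geq1$, a probability measure $\nu_i$ with $\nu_i(W_i)<\infty$ and a positive
function $\eta_i\in L^\infty(W_i)$ such that
\[
\left|\bt^{-n}\EE_xf(Y^{(i)}_n)-\eta_i(x)\nu_i(f)\right|\leq\alpha_{i,n}W_i(x)\|f\|_{W_i}
\]
for all $n\geq1$, $x\in E_i$ and $f\in L^\infty(W_i)$, where $\alpha_{i,n}\to0$.

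\medskip\noindent\textbf{Assumption (B2).} There is a strict partial order
$\prec$ on $\{1,\ldots,k\}$ such that, for $i\neq a$ and $x\in E_a$, we have
$\PP_x(T_{E_i}<\infty)>0$ if and only if $i\prec a$. Moreover, started from any
point of a class, the chain almost surely never returns to this class after
leaving it.

\medskip\noindent\textbf{Assumption (B3).} There are a function
$W_\emptyset\geq1$ on $E_\emptyset$ and constants $C_\emptyset$ and $\gamma<\bt$
such that
$\EE_xW_\emptyset(Y^{(\emptyset)}_n)\leq C_\emptyset\gamma^nW_\emptyset(x)$ for
all $x\in E_\emptyset$ and $n\geq0$.

\medskip\noindent\textbf{Assumption (B4).} The function
$W=W_\emptyset+W_1+\cdots+W_k$ satisfies $S_1W\leq C_WW$ for some constant $C_W$.

\medskip
Let $F_0$ be the set of minimal elements of $\{1,\ldots,k\}$, let $F_1$ be the
set of minimal elements of what remains, and so on. Write $r(i)=\ell$ if
$i\in F_\ell$. By construction, $i\prec a$ implies $r(i)<r(a)$, and every element
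of $F_{\ell+1}$ lies above an element of $F_\ell$. Hence $r(a)$ is the largest
$m$ for which there is a chain $i_0\prec\cdots\prec i_m=a$.

Set $u_i(x)=\PP_x(T_{E_i}<\infty)$, and write $x\to i$ if $u_i(x)>0$. With the
convention $\max\emptyset=-1$, define
\begin{align*}
\ind(x)&=\max\{r(i),\ x\to i\},\\
d_i(x)&=\max\{m\geq0,\ \text{there is a chain }i=i_0\prec\cdots\prec i_m\text{ with }x\to i_m\}.
\end{align*}
By~(B2), the index equals $r(a)$ on $E_a$, so it is the index of~\cite{CV}. Note
that $d_i(x)\leq\ind(x)$, with equality for some $i\in F_0$. By~(B2) and the
strong Markov property, $d_i(x)\geq0$ if and only if $x\to i$.

\begin{thm}
\label{thm:main}
Assume (B1)--(B4). Then Condition~(A) holds with
\[
\theta_{0,S}=\bt,\qquad I_S=F_0,\qquad W_S=W,\qquad j_S(x)=\ind(x)\vee0.
\]
For $i\in F_0$, we have, as measures on $D$,
\begin{equation}
\label{eq:nu}
\nu_{S,i}\propto\nu_i+\sum_{n\geq0}\bt^{-n-1}\PP_{\nu_i}(X_1\notin E_i,\ X_{n+1}\in\cdot),
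\end{equation}
and, for all $x\in D$,
\begin{equation}
\label{eq:support}
\eta_{S,i}(x)>0\quad\Longleftrightarrow\quad d_i(x)=j_S(x).
\end{equation}
Moreover, $\alpha_{S,n}=O(1/n)$, and $\alpha_{S,n}$ decays geometrically if
$j_S\equiv0$.
\end{thm}

\begin{rem}
By~\eqref{eq:support}, $\eta_{S,i}(x)=0$ when $\PP_x(T_{E_i}<\infty)=0$, which is
formula~(4.7) of~\cite{CV}. The converse, formula~(4.6) there, holds when $F_0$
has one element but fails in general (see Section~\ref{sec:support}). It remains
true that $\sum_i\eta_{S,i}(x)>0$ as soon as some class is accessible from $x$.
This is the consequence of~(4.6) that is used in~\cite[Section~5]{CV}.
\erem
\end{rem}

\begin{rem}
The speeds of convergence above are indicated in~\cite{CV} under the additional
hypothesis that the $\alpha_{i,n}$ decay geometrically.
Lemma~\ref{lem:series}(i) makes this hypothesis unnecessary. The proof also shows
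that $\bt^{-n}S_n$ is a polynomial in $n$ up to a geometrically small error, and
gives $\eta_{S,i}$ in closed form through~\eqref{eq:g}.
\erem
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All operators act on $L^\infty(W)$. We set $j(x)=\ind(x)\vee0$, and identify it
with $j_S(x)$ at the end.

\medskip\noindent\textbf{Step 1. Three types of transitions.}
By~(B4), the kernel $K=\bt^{-1}S_1$ is bounded. Write $K=P+Q+N$, where
\[
P=\one_{E_\emptyset}K,\qquad
Q=\sum_{i=1}^k\one_{E_i}K\one_{E_i},\qquad
N=\sum_{i=1}^k\one_{E_i}K\one_{D\setminus E_i}.
\]
For $n\geq1$, Assumptions~(B4) and~(B3) give
\[
P^nW(x)=\bt^{-n}\EE_x\left(W(X_n)\one_{X_0,\ldots,X_{n-1}\in E_\emptyset}\right)
\leq C_WC_\emptyset\,\bt^{-n}\gamma^{n-1}W(x).
\]
Thus $\widehat P$ is regular, and we set $H=\widehat P(1)$. Assumption~(B1) says
that $\|Q^n-\Pi\|\leq\max_i\alpha_{i,n}$, where
$\Pi f=\sum_{i=1}^k\eta_i\,\nu_i(f)$. By Lemma~\ref{lem:series}(i), the series
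\[
V(z)=(1-z)\widehat P(z)\widehat Q(z)
\]
is regular, and $V(1)=H\Pi$. Finally, $QP=0$, so that
$I-zK=(I-zQ)(I-zP)-zN$. Multiplying this identity by $V$ on the left and by
$\widehat K$ on the right, we obtain
\begin{equation}
\label{eq:renewal}
(1-z)\widehat K=V+zVN\widehat K.
\end{equation}

\medskip\noindent\textbf{Step 2. Monotonicity of the index.}
Since $S_1u_i\leq u_i$, a class that is not accessible from $X_0$ is almost
surely not accessible from $X_1$. So no transition increases the index. From a
point of $E_a$, all accessible classes $E_i$ other than $E_a$ have $r(i)<r(a)$,
and $E_a$ is no longer accessible once it has been left. So transitions of type
$N$ decrease the index strictly.

In terms of $J_\ell=\one_{\{\ind\leq\ell\}}$, this reads
$J_\ell P=J_\ell PJ_\ell$, $J_\ell Q=J_\ell QJ_\ell$ and
$J_\ell N=J_\ell NJ_{\ell-1}$. Points of index $-1$ lie in $E_\emptyset$, so also
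$J_{-1}K=J_{-1}P$. Therefore
\begin{equation}
\label{eq:J}
J_{-1}\widehat K=J_{-1}\widehat P\qquad\text{and}\qquad
J_\ell VN=J_\ell VNJ_{\ell-1},\quad\ell\geq0.
\end{equation}

\medskip\noindent\textbf{Step 3. The leading term of the semigroup.}
Set $U_\ell=(1-z)^{\ell+1}J_\ell\widehat K$ for $\ell\geq-1$.
By~\eqref{eq:renewal} and~\eqref{eq:J},
\[
U_{-1}=J_{-1}\widehat P\qquad\text{and}\qquad
U_\ell=(1-z)^\ell J_\ell V+zJ_\ell VN\,U_{\ell-1},\quad\ell\geq0.
\]
Hence every $U_\ell$ is regular. At $z=1$, the term $(1-z)^\ell J_\ell V$
vanishes unless $\ell=0$. Removing the inner factors $J$ by~\eqref{eq:J}, we get
\[
U_\ell(1)=J_\ell\,(H\Pi N)^\ell\,H\Pi\,(I+NH),\qquad\ell\geq0.
\]
To expand this product, define non-negative functions $h_i\in L^\infty(W)$, a
non-negative $k\times k$ matrix $M$ and measures $\mu_i\geq\nu_i$ with
$\mu_i(W)<\infty$ by
\[
h_i=H\eta_i,\qquad M_{ai}=\nu_a(Nh_i),\qquad\mu_i=\nu_i(I+NH).
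\]
Then $U_\ell(1)f=J_\ell\sum_{a,i}h_a\,(M^\ell)_{ai}\,\mu_i(f)$. We apply
Lemma~\ref{lem:series}(ii) to $A_n=J_\ell K^n$ for each of the finitely many
values $\ell$ of $j$, and evaluate at the points $x$ where $j(x)=\ell$. This
gives, for all $n\geq1$, $x\in D$ and $f\in L^\infty(W)$,
\begin{equation}
\label{eq:limit}
\Big|\bt^{-n}n^{-j(x)}S_nf(x)-\sum_{i=1}^kg_i(x)\mu_i(f)\Big|\leq\alpha_{S,n}W(x)\|f\|_W,
\end{equation}
with $\alpha_{S,n}$ as in the statement, where $g_i\in L^\infty(W)$ is given by
\begin{equation}
\label{eq:g}
g_i(x)=\frac1{j(x)!}\sum_{a=1}^kh_a(x)\,\big(M^{j(x)}\big)_{ai}.
\end{equation}

\medskip\noindent\textbf{Step 4. Positivity of the coefficients.}
We claim that
\begin{enumerate}[(a)]
\item $h_i(x)>0$ implies $x\to i$, and the converse holds if $\ind(x)\leq r(i)$;
\item $M_{ai}>0$ implies $i\prec a$, and the converse holds if $r(a)=r(i)+1$.
\end{enumerate}
Indeed,
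$h_i(x)=\sum_n\bt^{-n}\EE_x(\eta_i(X_n)\one_{X_0,\ldots,X_{n-1}\in E_\emptyset})$
is positive exactly when $E_i$ is the first class visited with positive
probability. If another class $E_a$ can be visited before $E_i$, then $x\to a$
and $i\prec a$, so that $\ind(x)>r(i)$. This proves~(a).

Next, $\Pi Q=\Pi$ gives $\nu_aQ=\nu_a$. Decomposing according to the exit time
from $E_a$, we find
\[
\PP_{\nu_a}(X\text{ visits }E_i\text{ after leaving }E_a)
=\sum_{n\geq0}\bt^{n+1}\nu_a(Q^nNu_i)=\sum_{n\geq0}\bt^{n+1}\nu_a(Nu_i).
\]
By~(B2), it follows that $\nu_a(Nu_i)>0$ if and only if $i\prec a$. Since
$\nu_aN$ is carried by $\{\ind\leq r(a)-1\}$, (b) now follows from~(a).

Fix $x$ and let $\ell=j(x)$. Then $\ell!\,g_i(x)$ is the sum of the products
\[
h_{i_\ell}(x)\,M_{i_\ell i_{\ell-1}}\cdots M_{i_1i_0},\qquad\text{with }i_0=i.
\]
If such a product is positive, then $x\to i_\ell$ and
$i_0\prec\cdots\prec i_\ell$. Conversely, these two conditions give
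$0\leq r(i_0)<\cdots<r(i_\ell)\leq\ind(x)\leq\ell$. So $r(i_m)=m$ for every $m$,
and all the factors are positive by~(a) and~(b). Thus $g_i(x)>0$ if and only if
$d_i(x)=j(x)$, and this can happen only for $i\in F_0$.

\medskip\noindent\textbf{Step 5. Conclusion.}
For $i\in F_0$, set $\nu_{S,i}=\mu_i/\mu_i(D)$ and $\eta_{S,i}=\mu_i(D)\,g_i$.
The function $\eta_{S,i}$ is positive on $E_i$ by Step~4. The measure $\nu_iN$ is
carried by $\{\ind=-1\}$, so $\nu_iNP^n=\nu_iNK^n$ by~\eqref{eq:J}. Summing over
$n$ gives~\eqref{eq:nu}.

Finally, by~\eqref{eq:limit}, the sequence $\bt^{-n}n^{-j(x)}S_n\one_D(x)$ has a
finite limit for every $x$. By Step~4, this limit is positive unless
$\ind(x)=-1$, in which case $j(x)=0$. The definitions of Section~\ref{sec:param}
then give $\theta_{0,S}=\bt$ and $j_S=j$. So~\eqref{eq:limit} is~\eqref{eq:A},
and Step~4 gives~\eqref{eq:support}. The summability requirement in~(A) holds
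because $F_0$ is finite.
\end{proof}

\section{Accessible classes and the support of the limit}
\label{sec:support}

We first show that $x\to i$ does not imply $\eta_{S,i}(x)>0$. Let
$D=\{1,2,3,4\}$. Give probability $1/3$ to each loop and to each of the three
jumps
\[
2\longleftarrow4\longrightarrow3\longrightarrow1,
\]
and send the remaining mass to $\partial$. Assumptions (B1)--(B4) hold with
$E_i=\{i\}$, $E_\emptyset=\emptyset$, $W\equiv1$, $\bt=1/3$, and the order given
by $1\prec3\prec4$ and $2\prec4$. Here $F_0=\{1,2\}$, $\nu_{S,1}=\delta_1$,
$\nu_{S,2}=\delta_2$ and $j_S(4)=2$. Counting paths gives
\[
\PP_4(X_n=1)=\binom n2\,3^{-n}\qquad\text{and}\qquad\PP_4(X_n=2)=n\,3^{-n}.
\]
Taking $f=\one_{\{2\}}$ in~\eqref{eq:A} forces $\eta_{S,2}(4)=\lim_n1/n=0$,
although $\PP_4(T_{E_2}<\infty)=1/2$. This contradicts formula~(4.6)
of~\cite{CV}. The same computation shows that the speed $O(1/n)$ cannot be
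improved in general.

Accessibility does imply a positive limit if each class is observed at its own
polynomial scale. For matrices, this goes back to~\cite{FS}.

\begin{cor}
Assume (B1)--(B4), and let $x\in D$ and $i\in\{1,\ldots,k\}$ be such that
$x\to i$. Then there is $c>0$ such that, uniformly over $\|f\|_W\leq1$,
\[
\bt^{-n}n^{-d_i(x)}\,\EE_x\left(f(X_n)\one_{X_n\in E_i}\right)
\xrightarrow[n\to+\infty]{}c\,\nu_i(f).
\]
\end{cor}

\begin{proof}
The set $D'=\{y\in D,\ y\to i\}$ is the union of $E_i$, of the classes $E_a$ with
$i\prec a$, and of a subset of $E_\emptyset$. By Step~2 above, the chain never
returns to $D'$ after leaving it. Killing it when it leaves $D'$ therefore
changes neither the hitting probabilities of these classes nor the expectation in
the statement, and the killed chain satisfies (B1)--(B4). For this chain, $i$ is
the only minimal element and the index is $d_i$. The measure~\eqref{eq:nu} is
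$\nu_i$, because leaving $E_i$ means leaving $D'$. The result follows from
Theorem~\ref{thm:main} applied to the killed chain and to $f\one_{E_i}$.
\end{proof}

\end{document}
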